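\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Mirror Descent on Concave Problems: Boundary KKT Convergence\\
and Tight Complexity for Arbitrary Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

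\begin{abstract}
Nonconvex mirror descent can accumulate at boundary points that violate the
Karush--Kuhn--Tucker (KKT) conditions. Recent theorems exclude this for
definable objectives and certain separable kernels, but they do not bound the
time needed to reach an approximate KKT point. We remove these limitations for
concave objectives, which include the standard Gromov--Wasserstein problems.
For every Legendre kernel, every compact convex feasible set and all
nonsummable stepsizes, every accumulation point is a KKT point. The objective
need not be smooth or definable. For smooth objectives, the worst-case number
of iterations needed to reach an $\varepsilon$-KKT point is
$\exp(\Theta(\varepsilon^{-2}))$ with constant stepsizes and
$\Theta(\varepsilon^{-2})$ with slowly growing geometric stepsizes. For
definable strongly concave problems the whole sequence converges, in particular
for the von Neumann entropy and for logarithmic barriers. We give applications
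to Gromov--Wasserstein problems between continuous measures, and extensions to
indefinite quadratic and difference-of-convex objectives.
\end{abstract}

\section{Introduction}

This paper concerns the nonconvex problem
\begin{equation}\label{eq:problem}
 \min_{x\in X}f(x),\qquad X:=\overline C\cap\cL ,
\end{equation}
where $C\subseteq\R^n$ is open and convex, $\cL$ is an affine space with
$X^\circ:=C\cap\cL\neq\varnothing$, and $X$ is compact. No product structure is
imposed on $C$, so $X$ may be curved. Unless stated otherwise, $f:\R^n\to\R$ is
concave and possibly nonsmooth. Its Clarke subdifferential is then the
superdifferential
\[
 \partial^+f(x):=\{g:\ f(z)\le f(x)+\ip{g}{z-x}\ \text{for all }z\in\R^n\}.
\]
A point $x\in X$ is a \emph{KKT point} if $0\in\partial^+f(x)+N_X(x)$. For
differentiable $f$, this means that
\begin{equation}\label{eq:gap}
 \gap(x):=\sup_{y\in X}\ip{\nabla f(x)}{x-y}
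\end{equation}
vanishes. We call $x$ an \emph{$\varepsilon$-KKT point} if
$\gap(x)\le\varepsilon$.

Let $\phi$ be a Legendre kernel on $C$, that is, a closed convex function whose
domain has interior $C$ and which is essentially smooth and essentially
strictly convex \cite[Section~26]{Roc}. Write
$D_\phi(y,x):=\phi(y)-\phi(x)-\ip{\nabla\phi(x)}{y-x}$. Given $x_0\in X^\circ$
and stepsizes $\alpha_k>0$, mirror descent is the iteration
\begin{equation}\label{eq:md}
 x_{k+1}=\argmin_{y\in\cL}\Bigl\{\ip{g_k}{y}+\frac1{\alpha_k}D_\phi(y,x_k)\Bigr\},
 \qquad g_k\in\partial^+f(x_k).
\end{equation}

Concave objectives appear whenever a distribution, an assignment or a coupling
enters a model linearly and the other variables are minimized out. A leading
example is the Gromov--Wasserstein problem with squared Euclidean costs, or
more generally with costs of negative type \cite{ZGMS,HFV}. A concave function
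attains its minimum at an extreme point, so the boundary cannot be avoided in
these problems.

\subsection{Obstacles at the boundary}

\noindent\textbf{Spurious stationary points.}
A mirror step can be arbitrarily short near a boundary point that is not a KKT
point, and such a point can hold the iterates for any prescribed time
\cite{CLS}. Ding and Toh \cite{DT0} constructed a $C^\infty$ objective for
which entropic mirror descent has non-KKT accumulation points. Anagnostides et
al.\ \cite{APPS2} give a smooth counterexample for follow the regularized
leader. Some structure beyond smoothness is therefore necessary.

\medskip
\noindent\textbf{Restrictions on the kernel.}
Our starting point is the theorem of Ding and Toh \cite{DT}. They flatten the
Hessian metric coordinate by coordinate and apply the Kurdyka--\L ojasiewicz
(KL) inequality in the new variables. This proves convergence to a KKT point
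for definable objectives. Chen and So \cite{CS} and Chen, Fan and So \cite{CFS}
independently obtained closely related results. The method needs a separable
kernel for which the boundary lies at finite Hessian distance. It does not
cover matrix entropies, logarithmic barriers, or problems over continuous
measures. Nonseparable kernels, more general constraints and stochastic
gradients are listed as future directions in \cite{DT}.

\medskip
\noindent\textbf{Lack of finite-time guarantees.}
The rates in \cite{DT} start at an unspecified index and depend on an unknown
exponent. Bounds on Bregman residuals do not control \eqref{eq:gap}. In
potential games, multiplicative weights can need exponential time to make
\eqref{eq:gap} small \cite{APPS}. The same paper proves an upper bound
$\exp(O(\varepsilon^{-2}))$, but for a modified method that rejects every
update whose improvement is below $\varepsilon$.

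\medskip
These obstacles lead to the following question.
\begin{quote}\itshape
Is there a natural class of nonconvex problems on which unmodified mirror
descent finds KKT points for every kernel and every feasible set, and how many
iterations does it need there?
\end{quote}

\paragraph{Contributions.}
We answer this question for concave objectives.
\begin{enumerate}
\item \textbf{KKT accumulation for every kernel.}
If $\sum_k\alpha_k=\infty$, every accumulation point of \eqref{eq:md} is a KKT
point (Theorem~\ref{thm:kkt}). We assume no separability, definability,
relative smoothness, or upper bound on the stepsizes. For smooth $f$, we bound
$\gap(x_k)$ in terms of the objective values observed so far.

\item \textbf{Tight complexity.}
Constant stepsizes reach an $\varepsilon$-KKT point in
$\exp(O(\varepsilon^{-2}))$ iterations, and geometric stepsizes in
$O(\varepsilon^{-2})$ iterations (Corollary~\ref{cor:complexity}). The kernel
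enters only through a burn-in index. Both orders are attained by concave
quadratics on the simplex, for every kernel that is bounded there
(Theorem~\ref{thm:lower}).

\item \textbf{Sequence convergence beyond separable kernels.}
Suppose that $f$ and $X$ are definable and that $\phi$ grows at most
polynomially at the boundary. Then $x_k$ converges if $f$ is strongly concave,
and $\nabla f(x_k)$ converges if $f$ is smooth (Theorem~\ref{thm:conv}). The
kernel need not be definable. To our knowledge, this is the first theorem on
convergence to non-isolated boundary KKT points of nonconvex problems for the
von Neumann and log-determinant kernels.
\end{enumerate}

These theorems do not contain the theorem of \cite{DT}, which allows indefinite
objectives. Concavity also cannot be relaxed to a bound
$\nabla^2f\preceq\delta I$ near the iterates with small $\delta>0$: scaling the
objective of \cite{DT0} down and its stepsizes up leaves the sequence
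unchanged. Section~\ref{sec:beyond} does treat all quadratic objectives, by
averaging the iterates, and all difference-of-convex objectives, by using the
dual averaging form of the method.

\paragraph{Related work.}
The equivalence of Legendre mirror descent and dual averaging is classical; see
\cite{JKM}. For concave $f$ it shows that $x_k$ minimizes a regularized average
of majorants of $f$. Mairal \cite{Mai} studied the minimization of averaged
majorants and proved asymptotic stationarity for strongly convex surrogates and
suitably decaying weights. The descent mechanism in
Proposition~\ref{prop:basic} is of the same type. In our setting the surrogates
are affine, the weights are arbitrary, and the regularizer is singular at the
boundary and has vanishing weight.

Applying the KL inequality to a primal--dual potential is a known device in
difference-of-convex programming \cite{BB}. As in \cite{APPS}, our lower bound
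uses a chain of phases, each of which multiplies the elapsed time. We use a
different chain in order to keep the objective concave and to match the
exponent $\varepsilon^{-2}$. Convergence results for the entropically
regularized Gromov--Wasserstein problem appear in \cite{HFV,MRP}. We treat the
unregularized problem.

\paragraph{Notation.}
The symbol $\norm{\cdot}$ denotes a Euclidean or Hilbert norm, $N_X$ the normal
cone of $X$, and $\partial$ the limiting subdifferential. For $k\ge1$ we set
\[
 \tau_k:=\sum_{j<k}\alpha_j,\qquad w_k:=\frac{\alpha_k}{\tau_{k+1}},\qquad
 \bar f_k:=\frac1{\tau_k}\sum_{j<k}\alpha_jf(x_j),\qquad
 d_k:=\bar f_k-f(x_k).
\]
The averages $\bar x_k$, $\bar g_k$ and $\bar\ell_k$ are formed with the same
weights as $\bar f_k$. Finally, $\Delta:=\sup_Xf-\inf_Xf$.

Section~\ref{sec:prelim} collects standard facts, and Section~\ref{sec:maj}
derives the majorization estimates. Section~\ref{sec:main} contains the main
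theorems, Section~\ref{sec:app} the applications, and Section~\ref{sec:end} the
conclusion. Two proofs are given in the appendix.

\section{Preliminaries}\label{sec:prelim}

\begin{lemma}[Dual averaging form]\label{lem:da}
For arbitrary vectors $g_k$, the subproblem in \eqref{eq:md} has a unique
solution, which lies in $X^\circ$. Moreover, $x_k$ minimizes
$\sum_{j<k}\alpha_j\ip{g_j}{\cdot}+D_\phi(\cdot,x_0)$ over $X$.
\end{lemma}

\begin{proof}
A solution exists by compactness and lower semicontinuity. Since $\cL$ meets
$C$, the sum rule shows that $\partial\phi$ is nonempty at every solution.
Hence all solutions lie in $C$ \cite[Theorems~23.8 and~26.1]{Roc}, where $\phi$
is strictly convex. The optimality condition says that
$\alpha_jg_j+\nabla\phi(x_{j+1})-\nabla\phi(x_j)$ is normal to $\cL$. Summing
over $j<k$ gives the optimality condition for the last assertion.
\end{proof}

\begin{definition}[Polynomial growth]
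The kernel has \emph{polynomial growth} if, for some $p>0$,
$\sup_{y\in X}\phi((1-t)y+tx_0)\le O(t^{-p})$ as $t\downarrow0$.
\end{definition}

This holds for every kernel that is bounded on $X$, and for logarithmic and
inverse-power barriers.

Definability refers to a fixed o-minimal structure on the real field, such as
the semialgebraic sets or $\R_{\mathrm{an},\exp}$. We use the KL inequality
\cite{BDLS} in the following uniform form \cite[Lemma~6]{BST}.

\begin{lemma}[Uniform KL inequality]\label{lem:kl}
Let $H$ be proper, lower semicontinuous and definable. Suppose that
$H\equiv H_\star$ on a compact set $\Omega$ on which $\partial H$ is nonempty.
Then there are $\delta>0$ and a continuous concave function
$\psi:[0,\delta)\to\R_+$, with $\psi(0)=0$ and $\psi'>0$ on $(0,\delta)$, such
that
\[
 \psi'(H(z)-H_\star)\dist(0,\partial H(z))\ge1
\]
whenever $\dist(z,\Omega)<\delta$ and $0<H(z)-H_\star<\delta$.
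\end{lemma}

\section{Averaged Majorization}\label{sec:maj}

The estimates in this section need no topology. Let $X$ be a convex subset of a
real vector space $V$, and let $f:V\to\R$ be concave and bounded on $X$. A
\emph{tangent} at $x$ is an affine function $\ell\ge f$ with $\ell(x)=f(x)$.
Let $\mathcal M$ be the convex hull of the tangents at points of $X$. We assume
that
\[
 G:=\sup_{\ell\in\mathcal M}\Bigl(\sup_X\ell-\inf_X\ell\Bigr)<\infty,
\]
which is automatic when $V=\R^n$ and $X$ is compact.

\begin{definition}[Leader sequence]
Let $x_0\in X$, and let $R:X\to[0,\infty]$ satisfy $R(x_0)=0$. We call
$\{x_k\}\subset X$ a \emph{leader sequence} if there are tangents $\ell_j$ at
$x_j$ such that, for every $k$,
\[
 x_k\in\argmin_XM_k,\qquad M_k:=\sum_{j<k}\alpha_j\ell_j+R .
\]
Its \emph{regularization error} is the nonincreasing function
\[
 \omega(\tau):=\sup_{\ell\in\mathcal M}
 \Bigl\{\inf_X\bigl(\ell+R/\tau\bigr)-\inf_X\ell\Bigr\},\qquad\tau>0 .
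\]
\end{definition}

By Lemma~\ref{lem:da}, mirror descent generates a leader sequence with
$R=D_\phi(\cdot,x_0)$ and $\ell_j=f(x_j)+\ip{g_j}{\cdot-x_j}$. The kernel
enters our upper bounds only through $\omega$.

\begin{lemma}\label{lem:omega}
We have $\omega(\tau)\le\sup_XR/\tau$. For every $t\in(0,1]$, we also have
\begin{equation}\label{eq:omega}
 \omega(\tau)\le tG+\frac1\tau\sup_{y\in X}R\bigl((1-t)y+tx_0\bigr).
\end{equation}
For mirror descent, $\omega(\tau)\to0$ as $\tau\to\infty$. Under polynomial
growth, $\omega(\tau)=O(\tau^{-1/(p+1)})$.
\end{lemma}

\begin{proof}
The first bound is immediate. Replacing $y$ by $(1-t)y+tx_0$ increases any
$\ell\in\mathcal M$ by at most $tG$, which gives \eqref{eq:omega}. For mirror
descent, $(1-t)X+tx_0$ is a compact subset of $C$, so the supremum in
\eqref{eq:omega} is finite. Let $\tau\to\infty$ and then $t\downarrow0$. Under
polynomial growth, take $t=\tau^{-1/(p+1)}$.
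\end{proof}

The next proposition shows that $\bar\ell_k$ is almost a tangent at $x_k$ and
is almost minimized at $x_k$.

\begin{proposition}\label{prop:basic}
Along a leader sequence, $f(x_k)$ is nonincreasing. For $k\ge1$,
\begin{align}
 0\le\bar\ell_k(x_k)-f(x_k)&\le d_k,\label{eq:tangent}\\
 \bar\ell_k(x_k)-\inf_X\bar\ell_k&\le\omega(\tau_k),\label{eq:normal}\\
 \bar f_k-\bar f_{k+1}&=w_kd_k.\label{eq:decrease}
\end{align}
In particular, $\sum_{k\ge1}w_kd_k\le\Delta$. If $\tau_k\to\infty$, then
$d_k\to0$.
\end{proposition}

\begin{proof}
Minimality of $x_{k+1}$ gives
\begin{equation}\label{eq:leader}
 M_{k+1}(x_{k+1})=M_k(x_{k+1})+\alpha_k\ell_k(x_{k+1})
 \le M_k(x_k)+\alpha_kf(x_k).
\end{equation}
All these values are finite because $M_0(x_0)=0$. Since
$M_k(x_k)\le M_k(x_{k+1})$, we obtain
$f(x_{k+1})\le\ell_k(x_{k+1})\le f(x_k)$.

Summing \eqref{eq:leader} gives
$\tau_k\bar\ell_k(x_k)+R(x_k)\le\tau_k\bar f_k$. Together with $R\ge0$ and
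$\bar\ell_k\ge f$, this proves \eqref{eq:tangent}. Next,
\[
 \bar\ell_k(x_k)\le\bar\ell_k(x_k)+R(x_k)/\tau_k
 =\inf_X(\bar\ell_k+R/\tau_k),
\]
which proves \eqref{eq:normal}. Identity \eqref{eq:decrease} restates
$\bar f_{k+1}=(1-w_k)\bar f_k+w_kf(x_k)$, and it telescopes to the bound on the
sum. Finally, $f(x_k)$ converges, and its weighted averages have the same limit
when $\tau_k\to\infty$.
\end{proof}

For quantitative statements, fix a seminorm $|\cdot|$ on $V$ in which $X$ has
finite diameter $D$. We call $f$ \emph{$L$-smooth} if it has a unique tangent
$\ell_x$ at each $x\in X$ and
\[
 f(z)\ge\ell_x(z)-\tfrac L2|z-x|^2\qquad(z\in V).
\]
In $\R^n$, this holds if $\nabla f$ is $L$-Lipschitz from a norm $|\cdot|$ to
its dual norm. As in \eqref{eq:gap}, put $\gap(x):=\ell_x(x)-\inf_X\ell_x$.

\begin{lemma}\label{lem:gap}
Let $f$ be $L$-smooth, $x\in X$ and $\ell\in\mathcal M$. If
$\ell(x)-f(x)\le d$ and $\ell(x)-\inf_X\ell\le e$, then
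$\gap(x)\le D\sqrt{2Ld}+e$.
\end{lemma}

\begin{proof}
Fix $y\in X$ and $t>0$, and put $z:=x+t(x-y)$. Then
\[
 f(x)+t\bigl(\ell_x(x)-\ell_x(y)\bigr)-\tfrac L2t^2D^2
 \le f(z)\le\ell(z)\le f(x)+d+te .
\]
Hence $\ell_x(x)-\ell_x(y)\le d/t+LD^2t/2+e$. Take the infimum over $t$ and the
supremum over $y$.
\end{proof}

The test point $z$ generally lies outside $X$. Concavity beyond the boundary is
what recovers the sign conditions that Bregman residuals miss.

\section{KKT Convergence and Tight Complexity}\label{sec:main}

\subsection{Main results}

\begin{theorem}[KKT accumulation]\label{thm:kkt}
Let $f$ be concave and $\sum_k\alpha_k=\infty$. Let $\{x_k\}$ be generated by
mirror descent with any Legendre kernel. More generally, let it be a leader
sequence on a compact convex set $X\subset\R^n$ with $\omega(\tau)\to0$. Then
$f(x_k)$ is nonincreasing, and every accumulation point of $\{x_k\}$ is a KKT
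point.

If $f$ is $L$-smooth, then
\begin{equation}\label{eq:certificate}
 \gap(x_k)\le D\sqrt{2L\bigl(\bar f_k-f(x_k)\bigr)}+\omega(\tau_k)
 \longrightarrow0,
\end{equation}
and for all $1\le K_0\le K$,
\begin{equation}\label{eq:rate}
 \min_{K_0\le k\le K}\gap(x_k)\le D\sqrt{\frac{2L\Delta}{W}}+\omega(\tau_{K_0}),
 \qquad W:=\sum_{k=K_0}^Kw_k .
\end{equation}
The last two statements hold for leader sequences with $\omega(\tau)\to0$ in
any vector space.
\end{theorem}

Thus progress is measured by $\sum_kw_k$, which grows at most like
$\log\tau_k$, rather than by $\tau_k$ itself.

\begin{corollary}[Iteration complexity]\label{cor:complexity}
Let $f$ be concave and $L$-smooth, and put $N:=8LD^2\Delta/\varepsilon^2$. Let
$K_0\ge1$ satisfy $\omega(\tau_{K_0})\le\varepsilon/2$. Then some $x_k$ is an
$\varepsilon$-KKT point, where
\begin{enumerate}[label=(\roman*)]
\item $k\le(K_0+1)e^N$ if $\alpha_k\equiv\alpha$;
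\item $k\le K_0+(1+1/\gamma)N$ if $\alpha_k=\alpha(1+\gamma)^k$ with
$\gamma>0$.
\end{enumerate}
\end{corollary}

Under polynomial growth, $K_0$ is polynomial in $1/\varepsilon$ in case (i) and
logarithmic in case (ii). For the Shannon entropy on the simplex, started at
the barycenter, it suffices that $\tau_{K_0}\ge2\varepsilon^{-1}\log n$.

\begin{theorem}[Matching lower bound]\label{thm:lower}
For $m\ge2$, let $X$ be the unit simplex in $\R^{2m}$. There is a concave
quadratic $f$, which is $16$-smooth for the $\ell_1$ norm and has $\Delta\le9$,
with the following property.

Let $\phi$ be any Legendre kernel on $\R^{2m}_{++}$ with
$\rho:=\sup_X\phi-\inf_X\phi<\infty$, and let $T\ge240^2m\rho$. Then there is
$x_0\in X^\circ$ with $\sup_XD_\phi(\cdot,x_0)\le\rho+T$ such that, for all
stepsizes satisfying $\alpha_k\le(T+\tau_k)/20$ (where $\tau_0:=0$),
\[
 \gap(x_k)\ge\frac1{4\sqrt m}\qquad\text{whenever}\qquad
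 T+\tau_k<Te^{(m-1)/40}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:lower}. To compare the two bounds, take $m$
of order $\varepsilon^{-2}$. For a constant stepsize $\alpha\le T/20$, both are
$(T/\alpha)\exp(\Theta(\varepsilon^{-2}))$. For the Shannon entropy and
$\alpha=1$, one may take $T=O(m\log m)$, so the exponential factor does not
come from the initial Bregman radius. For geometric stepsizes with
$\gamma\le1/20$ and $\alpha\le\gamma T$, each step multiplies $T+\tau_k$ by at
most $1+\gamma$, so $\Omega(\gamma^{-1}\varepsilon^{-2})$ iterations are
needed. Tightness here refers to mirror descent, not to all first-order
methods.

\begin{theorem}[Sequence convergence]\label{thm:conv}
In the finite-dimensional setting of Theorem~\ref{thm:kkt}, let $f$ and $X$ be
definable. Suppose that $\omega(\tau)=O(\tau^{-b})$ for some $b>0$, as is the
case for every kernel of polynomial growth. Then
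\begin{equation}\label{eq:length}
 \sum_{k\ge1}w_k\sqrt{d_k}<\infty ,
\end{equation}
and the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item If $\nabla f$ is Lipschitz, then $\{\bar g_k\}$ has finite length and
$\nabla f(x_k)$ converges.
\item If $f+\frac12\norm{B\,\cdot}^2$ is concave for a matrix $B$, then
$\{B\bar x_k\}$ has finite length and $Bx_k$ converges.
\end{enumerate}
In particular, $x_k$ converges to a KKT point if $f$ is strongly concave, or if
$f$ is strictly concave with Lipschitz gradient.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:kkt} and Corollary~\ref{cor:complexity}}

Monotonicity was shown in Proposition~\ref{prop:basic}. The affine function
$\bar\ell_k\ge f$ has slope $\bar g_k$. Hence \eqref{eq:tangent} and
\eqref{eq:normal} give
\begin{align}
 f(z)&\le f(x_k)+d_k+\ip{\bar g_k}{z-x_k}&&(z\in\R^n),\label{eq:super}\\
 \ip{\bar g_k}{x_k-y}&\le\omega(\tau_k)&&(y\in X).\label{eq:cone}
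\end{align}
Let $x_\star$ be an accumulation point. The vectors $\bar g_k$ are bounded
because $f$ is locally Lipschitz. Thus $(x_k,\bar g_k)\to(x_\star,g_\star)$
along a subsequence. Since $d_k\to0$ and $\omega(\tau_k)\to0$, the two
inequalities yield $g_\star\in\partial^+f(x_\star)$ and
$-g_\star\in N_X(x_\star)$. So $x_\star$ is a KKT point.

Lemma~\ref{lem:gap} with $\ell=\bar\ell_k$ gives \eqref{eq:certificate}. Since
$\sum_kw_kd_k\le\Delta$, some $k\in[K_0,K]$ has $d_k\le\Delta/W$. This proves
\eqref{eq:rate}.

For the corollary, it suffices to have $W\ge N$. Constant stepsizes give
$w_k=1/(k+1)$, so $W\ge\log\frac{K+2}{K_0+1}$. Geometric stepsizes give
$w_k\ge\gamma/(1+\gamma)$. In each case, take $K$ to be the integer part of the
stated bound. \qed

\subsection{Proof of Theorem~\ref{thm:conv}}

Identity \eqref{eq:decrease} will serve as the sufficient decrease condition.
We pair it with a relative error bound for a potential that does not involve
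the kernel. Write $\omega_k:=\omega(\tau_k)$ and $e_k:=d_k+\omega_k$, so that
$e_k\to0$.

\subsubsection{A primal--dual potential}

Let $\chi(u):=\sup_{z\in\R^n}\{f(z)-\ip uz\}$, and define
\[
 H(x,u):=\begin{cases}\ip ux+\chi(u),&x\in X,\\+\infty,&x\notin X.\end{cases}
\]
The function $\chi$ is proper, closed, convex and definable. Hence $H$ is
proper, lower semicontinuous and definable. Moreover, $H(x,u)\ge f(x)$.

\begin{lemma}\label{lem:error}
There are points $z_k=(x_k',u_k)$ with $\norm{x_k'-x_k}^2\le\omega_k$ and
$\norm{u_k-\bar g_k}^2\le d_k$ such that
\begin{equation}\label{eq:error}
 \dist(0,\partial H(z_k))\le2\sqrt{e_k},\qquad
 |H(z_k)-f(x_k)|\le2e_k .
\end{equation}
\end{lemma}

\begin{proof}
Let $x_k'$ be the Euclidean projection of $x_k-\bar g_k$ onto $X$. Then
$x_k-\bar g_k-x_k'\in N_X(x_k')$. Testing this inclusion at $x_k$ and using
\eqref{eq:cone} gives
\begin{equation}\label{eq:proj}
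 \norm{x_k-x_k'}^2\le\ip{\bar g_k}{x_k-x_k'}\le\omega_k .
\end{equation}
The convex function $H_k:=H(x_k,\cdot)$ is bounded below by $f(x_k)$, and
\eqref{eq:super} says that $H_k(\bar g_k)\le f(x_k)+d_k$. Let $u_k$ minimize
$H_k+\frac12\norm{\cdot-\bar g_k}^2$. Then
\[
 \bar g_k-u_k\in\partial H_k(u_k)=x_k+\partial\chi(u_k).
\]
The subgradient inequality gives
\[
 \norm{\bar g_k-u_k}^2\le H_k(\bar g_k)-H_k(u_k)\le d_k,
 \qquad 0\le H_k(u_k)-f(x_k)\le d_k .
\]

Since $H$ is a smooth function plus a separable convex function,
\[
 \partial H(z_k)=\bigl(u_k+N_X(x_k')\bigr)\times\bigl(x_k'+\partial\chi(u_k)\bigr).
\]
This set contains $(v,-v)$ with $v:=(u_k-\bar g_k)+(x_k-x_k')$. The norm of
this pair is at most $\sqrt2(\sqrt{d_k}+\sqrt{\omega_k})\le2\sqrt{e_k}$.

Finally, $H(z_k)=H_k(u_k)-\ip{u_k}{x_k-x_k'}$. By \eqref{eq:proj}, the inner
product has absolute value at most $\omega_k+\sqrt{d_k\omega_k}$. This proves
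the second bound.
\end{proof}

\subsubsection{Finite length of the averages}

Let $f_\infty:=\lim_kf(x_k)$ and $r_k:=\bar f_k-f_\infty$. Then
$r_k\ge d_k\ge0$, $r_k\downarrow0$, and $r_k-r_{k+1}=w_kd_k$. If some $r_k$
vanishes, then \eqref{eq:length} is a finite sum. So assume that $r_k>0$ for
all $k$.

The sequence $\{z_k\}$ is bounded. Its cluster set $\Omega$ is therefore
compact, and $\dist(z_k,\Omega)\to0$. By \eqref{eq:error},
$H(z_k)\to f_\infty$. If $(x,u)\in\Omega$, then $x$ is an accumulation point of
$\{x_k\}$, so lower semicontinuity gives
\[
 f_\infty=f(x)\le H(x,u)\le f_\infty .
\]
Closedness of the limiting subdifferential then gives $0\in\partial H(x,u)$.
Thus Lemma~\ref{lem:kl} applies with $H_\star=f_\infty$.

Define the concave function $\vartheta(r):=4\psi(r/2)+2\sqrt{6r}$. We claim
that
\begin{equation}\label{eq:klavg}
 \vartheta'(r_k)\sqrt{e_k}\ge1\qquad\text{for all large }k .
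\end{equation}
If $r_k<6e_k$, this follows from $\vartheta'(r)\ge\sqrt{6/r}$. If
$r_k\ge6e_k$, then \eqref{eq:error} gives
\[
 H(z_k)-f_\infty\ge r_k-d_k-2e_k\ge r_k/2>0 .
\]
Since $\psi'$ is nonincreasing, the KL inequality yields
$2\sqrt{e_k}\,\psi'(r_k/2)\ge1$. This proves the claim.

When $d_k>\omega_k$ we have $e_k<2d_k$, so concavity and \eqref{eq:klavg} give
\[
 \vartheta(r_k)-\vartheta(r_{k+1})\ge\vartheta'(r_k)w_kd_k\ge w_k\sqrt{d_k/2}.
\]
Consequently, for all large $k$,
\begin{equation}\label{eq:onestep}
 w_k\sqrt{d_k}\le\sqrt2\bigl(\vartheta(r_k)-\vartheta(r_{k+1})\bigr)
 +w_k\sqrt{\omega_k}.
\end{equation}
For $s\in(0,1]$, apply the inequality $s(1-t)\le1-t^s$ with
$t=\tau_k/\tau_{k+1}$. This gives
\begin{equation}\label{eq:sum}
 w_k\tau_k^{-s}\le\bigl(\tau_k^{-s}-\tau_{k+1}^{-s}\bigr)/s .
\end{equation}
Hence $\sum_kw_k\sqrt{\omega_k}<\infty$, and summing \eqref{eq:onestep} proves
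\eqref{eq:length}.

For (i), let $L>0$ be a Euclidean Lipschitz constant of $\nabla f$. Combine
\eqref{eq:super} with the bound
$f(z)\ge f(x_k)+\ip{g_k}{z-x_k}-\frac L2\norm{z-x_k}^2$ at the point
$z=x_k+(g_k-\bar g_k)/L$. This gives $\norm{g_k-\bar g_k}^2\le2Ld_k$. Since
$\bar g_{k+1}-\bar g_k=w_k(g_k-\bar g_k)$, the averages have finite length by
\eqref{eq:length}. As $d_k\to0$, the sequence $g_k$ has the same limit.

For (ii), the hypothesis gives
$\ell_j(x_k)-f(x_k)\ge\frac12\norm{B(x_k-x_j)}^2$. Average over $j<k$, and use
Jensen's inequality and \eqref{eq:tangent}. This gives
$\norm{B(x_k-\bar x_k)}^2\le2d_k$. Since
$\bar x_{k+1}-\bar x_k=w_k(x_k-\bar x_k)$, we conclude as in (i).

If $f$ is strongly concave, take $B$ to be a positive multiple of the identity.
If $f$ is strictly concave with Lipschitz gradient, then $\nabla f$ is
injective, so (i) leaves only one accumulation point. In both cases the limit
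is a KKT point by Theorem~\ref{thm:kkt}. \qed

\section{Applications}\label{sec:app}

\subsection{Matrix entropy and logarithmic barriers}

Let $X=\{Z\succeq0:\mathcal AZ=b\}$ be a compact spectrahedron of $n\times n$
matrices that contains a positive definite matrix $Z_0$.

\begin{corollary}
Run mirror descent from $Z_0$ with $\phi(Z)=\operatorname{tr}(Z\log Z)$ or
$\phi(Z)=-\log\det Z$, and with $\sum_k\alpha_k=\infty$. If $f$ is concave,
then every accumulation point, of any rank, is a KKT point. If $f$ is definable
and strongly concave, then the whole sequence converges. The same holds for the
Burg entropy $-\sum_i\log x_i$ on a polytope $\{x\ge0:Ax=b\}$, started at a
positive point.
\end{corollary}

\begin{proof}
The feasible sets are semialgebraic. The von Neumann entropy is bounded on $X$.
Since $(1-t)Y+tZ_0\succeq tZ_0$ for $Y\in X$, the log-determinant kernel is at
most $n\log(1/t)+\phi(Z_0)$ at these points. The Burg entropy is the diagonal
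case. So all three kernels have polynomial growth, and
Theorems~\ref{thm:kkt} and~\ref{thm:conv} apply.
\end{proof}

\subsection{The Gromov--Wasserstein problem}

Let $\mu$ and $\nu$ be probability measures on compact metric spaces, and let
$\Pi$ be the set of their couplings. Let $P$ and $Q$ be continuous maps from
these spaces into Hilbert spaces, translated so that they have mean zero. The
Gromov--Wasserstein objective for the associated costs of negative type is
\[
 f(\pi)=\iint\bigl(\norm{P(x)-P(x')}^2-\norm{Q(y)-Q(y')}^2\bigr)^2
 \dd\pi(x,y)\dd\pi(x',y').
\]
Put $\Gamma(\pi):=\int P\otimes Q\dd\pi$. Expanding the squares, as in
\cite{ZGMS,HFV}, gives on $\Pi$
\begin{equation}\label{eq:gw}
 f(\pi)=\mathrm{const}-4\int\norm P^2\norm Q^2\dd\pi-8\norm{\Gamma(\pi)}^2 .
\end{equation}
The right side is concave on the space of finite signed measures, and it is
$16$-smooth for the seminorm $\norm{\Gamma(\cdot)}$. Its gradient at $\pi$ is
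the cost
\[
 c_\pi:=-4\norm P^2\norm Q^2-16\ip{\Gamma(\pi)}{P\otimes Q}.
\]
Thus $\gap(\pi)=0$ means that $\pi$ is an optimal transport plan for $c_\pi$.

Let $\Ent$ denote relative entropy. Mirror descent from $\pi_0=\mu\otimes\nu$,
used for discrete measures in \cite{XLZC}, reads
\[
 \pi_{k+1}=\argmin_{\pi\in\Pi}
 \Bigl\{\int c_{\pi_k}\dd\pi+\frac1{\alpha_k}\Ent(\pi\,|\,\pi_k)\Bigr\}.
\]

\begin{corollary}
Let $\sum_k\alpha_k=\infty$.
\begin{enumerate}[label=(\roman*)]
\item For arbitrary $\mu$ and $\nu$, the bounds \eqref{eq:certificate} and
\eqref{eq:rate} hold and $\gap(\pi_k)\to0$. Every weak accumulation point $\pi$
is an optimal plan for $c_\pi$.
\item Consider squared Euclidean costs and centered marginals. Suppose that
$\mu$ has a globally subanalytic density and that $\nu$ has finitely many atoms
$y_1,\dots,y_M$ carrying all its mass. Then $\Gamma(\pi_k)$ converges. If the
norms $\norm{y_i}$ are distinct, then $\pi_k$ converges weakly to a KKT
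coupling induced by a map.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) For a continuous cost $c$, the function
$\int c\dd\pi+\Ent(\pi\,|\,\pi_0)$ has a unique minimizer on $\Pi$. Its density
with respect to $\pi_0$ is $\exp(a(x)+b(y)-c(x,y))$, with $a$ and $b$ bounded
\cite[Section~4]{Nutz}. By induction on $k$, it follows that
\[
 \Ent(\pi\,|\,\pi_k)=\Ent(\pi\,|\,\pi_0)
 +\sum_{j<k}\alpha_j\int c_{\pi_j}\dd\pi+\mathrm{const}\qquad(\pi\in\Pi).
\]
So $\{\pi_k\}$ is a leader sequence with $R=\Ent(\cdot\,|\,\pi_0)$.

We bound $\omega$ by the standard block approximation. Partition the first
space, up to a null set, into finitely many cells $E_1,\dots,E_J$ of positive
mass and diameter at most $\delta$. Given $\pi\in\Pi$, consider the coupling
$\sum_i\mu(\cdot\,|\,E_i)\otimes\pi(E_i\times\cdot)$. Its density is at most
$1/\mu(E_i)$ over $E_i$, so its relative entropy is at most $\log J$. The costs
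$c_{\pi'}$, $\pi'\in\Pi$, form a bounded, convex and equicontinuous family.
Passing from $\pi$ to the new coupling therefore changes their integrals by
$o(1)$ as $\delta\downarrow0$, uniformly in $\pi$ and $\pi'$. Hence
$\omega(\tau)\to0$, and Theorem~\ref{thm:kkt} gives the bounds. The last
assertion follows because $\pi\mapsto c_\pi$ is continuous from the weak
topology to the uniform norm.

(ii) Let $Y$ be the image of $\Pi$ under
$\pi\mapsto(\int\norm x^2\norm y^2\dd\pi,\Gamma(\pi))$. This is a compact
convex set in finite dimension. The images of the $\pi_k$ form a leader
sequence on $Y$ for the objective $(s,\Gamma)\mapsto-4s-8\norm\Gamma^2$, where
$R$ is the least relative entropy on a fiber. Since $R\le\log M$, we have
$\omega(\tau)\le\tau^{-1}\log M$.

By Kantorovich duality, the support function of $Y$ at $(t,A)$ equals
\[
 \inf_{v\in\R^M}\Bigl\{\sum_i\nu(\{y_i\})v_i+
 \int\max_i\bigl(t\norm x^2\norm{y_i}^2+\ip x{Ay_i}-v_i\bigr)\dd\mu(x)\Bigr\}.
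\]
Parametric integrals of globally subanalytic functions are definable in
$\R_{\mathrm{an},\exp}$ \cite{CM}. This fact was applied to semi-discrete
transport in \cite{PCP}. It follows that $Y$ is definable, and
Theorem~\ref{thm:conv}(ii) shows that $\Gamma(\pi_k)$ converges.

By (i), all weak accumulation points are then optimal for one cost $c_\star$.
If the norms $\norm{y_i}$ are distinct, each difference
$c_\star(\cdot,y_i)-c_\star(\cdot,y_j)$ with $i\ne j$ is a nonconstant
polynomial, so its level sets are $\mu$-null. Complementary slackness then
shows that the optimal plan is unique and is induced by a map. Weak compactness
of $\Pi$ finishes the proof.
\end{proof}

\subsection{Objectives that are not concave}\label{sec:beyond}

Indefinite quadratics arise in graph matching and in Gromov--Wasserstein
problems with general costs. For these objectives the averaged iterates follow
an inexact Frank--Wolfe method. This link is known for replicator dynamics
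\cite{HSV} and, in a dual form, for convex problems \cite{Bach}.

\begin{proposition}
Let $f$ be any quadratic function, and let $\phi$ have polynomial growth. If
mirror descent is run with any constant stepsize, then $\gap(\bar x_k)\to0$ and
$\min_{1\le k\le K}\gap(\bar x_k)=O(1/\log K)$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:omega} and inequality \eqref{eq:cone} do not use concavity, once
tangents are replaced by first-order Taylor polynomials. Since
$\bar g_k=\nabla f(\bar x_k)$ and $\bar x_{k+1}-\bar x_k=w_k(x_k-\bar x_k)$, we
obtain
\[
 f(\bar x_{k+1})\le f(\bar x_k)-w_k\gap(\bar x_k)+w_k\omega(\tau_k)+O(w_k^2).
\]
Here $w_k=1/(k+1)$. By \eqref{eq:sum}, $\sum_kw_k\gap(\bar x_k)<\infty$, which
gives the rate. The gap is Lipschitz on $X$, so
\[
 |\gap(\bar x_{k+1})^2-\gap(\bar x_k)^2|=O\bigl(w_k\gap(\bar x_k)+w_k^2\bigr).
\]
The right side is summable. Hence $\gap(\bar x_k)$ converges, and its limit is
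zero because $\sum_kw_k=\infty$.
\end{proof}

Next let $F=f+h$, where $f$ is concave and $h:\R^n\to\R$ is convex. Regularized
dual averaging \cite{Xiao} linearizes only $f$:
\begin{equation}\label{eq:rda}
 x_k\in\argmin_{x\in X}\Bigl\{\sum_{j<k}\alpha_j\ip{g_j}x+\tau_kh(x)
 +D_\phi(x,x_0)\Bigr\},\qquad g_j\in\partial^+f(x_j).
\end{equation}
Its subproblem has the same form as a Bregman proximal gradient step. For $h=0$
it is \eqref{eq:md}.

\begin{corollary}
Let $\phi$ be any Legendre kernel and let $\sum_k\alpha_k=\infty$. Every
accumulation point $x_\star$ of \eqref{eq:rda} satisfies
$0\in\partial^+f(x_\star)+\partial h(x_\star)+N_X(x_\star)$. If $f$, $h$ and
$X$ are definable, $f$ is strongly concave, and $\phi$ has polynomial growth,
then $x_k$ converges.
\end{corollary}

\begin{proof}
The points $(x_k,h(x_k))$ form a leader sequence for the concave objective
$f(x)+s$ on the compact convex set
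$\{(x,s):x\in X,\ h(x)\le s\le\max_Xh\}$, with $R(x,s)=D_\phi(x,x_0)$. By
\eqref{eq:omega}, its regularization error decays as in
Lemma~\ref{lem:omega}. At a KKT point of the lifted problem, $x_\star$
minimizes $\ip g\cdot+h$ over $X$ for some $g\in\partial^+f(x_\star)$. Now
apply Theorem~\ref{thm:kkt}, and Theorem~\ref{thm:conv}(ii) with $B(x,s)$ a
positive multiple of $x$.
\end{proof}

Every $F$ with $L$-Lipschitz gradient has such a splitting with $f$ strongly
concave: take $h=L\norm\cdot^2$. The inclusion above is then the KKT condition
for $F$. So \eqref{eq:rda} has no spurious accumulation points for any such
objective and any kernel.

\subsection{Stochastic gradients}

\begin{proposition}\label{prop:stoch}
Let $f$ be concave and $L$-smooth for the Euclidean norm. Run \eqref{eq:md}
with $\alpha_k\equiv\alpha$ and $g_k=\nabla f(x_k)+\xi_k$. Assume that, given
the past, $\xi_k$ has mean zero and second moment at most $\sigma^2$. With $W$
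as in \eqref{eq:rate} and $\zeta:=2\sigma D/\sqrt{K_0}$,
\[
 \mathbb E\min_{K_0\le k\le K}\gap(x_k)
 \le D\sqrt{2L(\Delta/W+\zeta)}+\omega(\alpha K_0)+2\zeta .
\]
\end{proposition}

The proof is in Appendix~\ref{app:stoch}. Under polynomial growth, the choice
$K_0=\lceil\sqrt K\rceil$ recovers the deterministic order $(\log K)^{-1/2}$,
without minibatches or vanishing stepsizes.

\section{Conclusion}\label{sec:end}

On a concave objective, mirror descent minimizes an average of tangent
majorants. This rules out spurious accumulation points for every Legendre
kernel, and it leads to matching upper and lower complexity bounds. It also
allows the KL inequality to be applied to a potential that does not contain the
kernel, which gives sequence convergence for nonseparable and barrier kernels.
Our arguments do not control the last iterate of \eqref{eq:md} for indefinite
objectives. They also assume exact subproblem solutions. Growing stepsizes make
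the subproblems less regular, so the best balance between outer and inner
iterations remains to be determined.

\appendix

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

The iterates will move along a chain of vertices $v_0,\dots,v_m$, and each move
will multiply the elapsed time by a constant. Additional vertices
$b_2,\dots,b_m$ offer an improvement of order $m^{-1/2}$ for the current
gradient. They are never attractive for the averaged gradient, so the method
does not use them.

\paragraph{The objective.}
Label the $2m$ vertices of the simplex as above. For $x\in\R^{2m}$, let
$\beta_j$ be its coordinate at $b_j$, with $\beta_j:=0$ for
$j\notin\{2,\dots,m\}$. Let $q_j$ be the sum of $\beta_j$ and the coordinate at
$v_j$. Put $y_j:=\sum_{i\ge j}q_i$ and $y_{m+1}:=0$. Then
$(y_0,\dots,y_m,\beta_2,\dots,\beta_m)$ are linear coordinates in which
\[
 X=\{y_0=1,\quad 0\le\beta_j\le y_j-y_{j+1}\ \ (0\le j\le m)\}.
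\]
Set $\lambda:=m^{-1/2}$, $\eta:=1/20$ and $\kappa:=1/240$. Define $f:=-\Psi$,
where
\[
 \Psi:=\frac12\sum_{j=0}^ma_j^2-\eta\lambda^2\sum_{j=1}^my_j
 -\frac\lambda2\sum_{j=2}^m\beta_j,\qquad
 a_j:=\lambda(y_j+y_{j+1})+\beta_{j+1}-\beta_j .
\]
The map $x\mapsto a$ is linear, and $\norm a\le2\lambda\sqrt{m+1}+\sqrt2\le4$
at every vertex. Hence $f$ is concave and $16$-smooth for the $\ell_1$ norm.
Also $-1\le\Psi\le8$ on $X$, so $\Delta\le9$.

For $1\le j\le m$, put $A_j:=y_{j-1}+2y_j+y_{j+1}-\eta$. On $X$, the numbers
$A_j$ are nonincreasing in $j$ and satisfy $A_j\ge3y_j-\eta$ and
$A_1\ge1-\eta$. Differentiation gives
\[
 \partial_{y_j}\Psi=\lambda^2A_j+\lambda(\beta_{j+1}-\beta_{j-1}),\qquad
 \partial_{\beta_j}\Psi=\lambda\bigl(q_{j-1}+q_j-\tfrac12\bigr)
 +2\beta_j-\beta_{j-1}-\beta_{j+1}.
\]
So at points where $\norm\beta_1\le\kappa\lambda$,
\begin{equation}\label{eq:partials}
 |\partial_{y_j}\Psi-\lambda^2A_j|\le\kappa\lambda^2,\qquad
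 \bigl|\partial_{\beta_j}\Psi-\lambda(q_{j-1}+q_j-\tfrac12)\bigr|
 \le2\kappa\lambda .
\end{equation}

\paragraph{The initial point.}
Let $x_0$ minimize $\phi-T\ip{\nabla\Psi(v_0)}\cdot$ over $X$. As in
Lemma~\ref{lem:da}, $x_0\in X^\circ$, and on $X$ this function differs from
$D_\phi(\cdot,x_0)$ by a constant. The oscillation of
$\ip{\nabla\Psi(v_0)}\cdot$ on $X$ is at most $\lambda^2+\eta+\lambda/2\le1$.
Hence $D_\phi(\cdot,x_0)\le\rho+T$ on $X$.

Put $t_k:=T+\tau_k$ and
\[
 \hat x_k:=\frac1{t_k}\Bigl(Tv_0+\sum_{j<k}\alpha_jx_j\Bigr).
\]
Then $\hat x_{k+1}$ is a convex combination of $\hat x_k$ and $x_k$, with
weight at most $\eta$ on $x_k$. Since $\nabla\Psi$ is affine,
Lemma~\ref{lem:da} shows that $x_k$ maximizes
$t_k\ip{\nabla\Psi(\hat x_k)}\cdot-\phi$ over $X$. Therefore
\begin{equation}\label{eq:best}
 \ip{\nabla\Psi(\hat x_k)}{x-x_k}\le\rho/T\le\kappa^2\lambda^2\qquad(x\in X).
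\end{equation}
Let $k_j$ be the first $k$ with $A_j(\hat x_k)>-2\kappa$, or $\infty$ if there
is none. Then $0=k_1\le k_2\le\dots\le k_m$.

\paragraph{An invariant.}
We claim that for all $k<k_m$ and $1\le j\le m$,
\begin{gather}
 \norm{\beta(\hat x_k)}_1\le\kappa\lambda,\qquad q_j(\hat x_k)\le3\eta,
 \label{eq:inv1}\\
 \norm{\beta(x_k)}_1\le\kappa\lambda,\qquad
 \begin{cases}
 A_j(\hat x_k)\ge2\kappa&\Longrightarrow\ y_j(x_k)\ge1-\kappa,\\
 A_j(\hat x_k)\le-2\kappa&\Longrightarrow\ y_j(x_k)\le\kappa .
 \end{cases}\label{eq:inv2}
\end{gather}
Statement \eqref{eq:inv1} holds for $k=0$. Assume that it holds at some
$k<k_m$. By \eqref{eq:partials},
\[
 \partial_{\beta_j}\Psi(\hat x_k)\le\lambda(6\eta-\tfrac12+2\kappa)\le-\lambda/6
 \qquad(2\le j\le m).
\]
Apply \eqref{eq:best} to the point obtained from $x_k$ by setting $\beta=0$ and
keeping $y$. This gives $\norm{\beta(x_k)}_1\le6\kappa^2\lambda\le\kappa\lambda$.

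If $A_j(\hat x_k)\ge2\kappa$, then
$\partial_{y_i}\Psi(\hat x_k)\ge\kappa\lambda^2$ for $1\le i\le j$. Now set
$\beta=0$ and also raise $y_1,\dots,y_j$ to $1$. The resulting point is
feasible, and \eqref{eq:best} gives
$\kappa\lambda^2(1-y_j(x_k))\le\kappa^2\lambda^2$. If
$A_j(\hat x_k)\le-2\kappa$, lower $y_j,\dots,y_m$ to $0$ instead. This proves
\eqref{eq:inv2} at $k$.

It remains to prove \eqref{eq:inv1} at $k+1$. The bound on $\beta$ is preserved
by averaging. If $q_j(\hat x_k)\le2\eta$, then $q_j(\hat x_{k+1})\le3\eta$.
Suppose that $q_j(\hat x_k)>2\eta$. Then $j<m$, since otherwise
$A_m(\hat x_k)>0$, contrary to $k<k_m$. Moreover,
$A_{j+1}(\hat x_k)\ge\eta\ge2\kappa$. Hence
$q_j(x_k)\le1-y_{j+1}(x_k)\le\kappa$, and $q_j(\hat x_{k+1})\le q_j(\hat x_k)$.
This completes the induction.

\paragraph{The chain is traversed slowly.}
By \eqref{eq:inv2}, $y_i(x_k)\le\kappa$ whenever $k<k_i$. Let $2\le j\le m$ and
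$k_j<\infty$. Then $y_{j+1}\le y_j\le\kappa$ at $\hat x_{k_j}$. The definition
of $k_j$ gives the first inequality in
\begin{equation}\label{eq:front}
 \eta-5\kappa<y_{j-1}(\hat x_{k_j})\le\kappa+1-t_{k_{j-1}}/t_{k_j}.
\end{equation}
The second follows by splitting the average at the index $k_{j-1}$. Thus
\[
 t_{k_{j-1}}/t_{k_j}<1-\eta+6\kappa=1-\tfrac1{40}\le e^{-1/40}.
\]
It follows that $k<k_m$ whenever $t_k<Te^{(m-1)/40}$.

\paragraph{The gap stays large.}
Let $k<k_m$. Choose $j$ with $k_j\le k<k_{j+1}$, and put $i:=\max\{j,2\}$. Then
$y_{i+1}(x_k)\le\kappa$. We claim that $y_{i-1}(x_k)\ge1-\kappa$.

For $i=2$, this follows from $A_1\ge1-\eta$ and \eqref{eq:inv2}. For $i=j\ge3$,
inequality \eqref{eq:front} gives $y_{j-1}(\hat x_{k_j})\ge\eta/2$. Whenever
$l<k_m$ and $y_{j-1}(\hat x_l)\ge\eta/2$, we have
$A_{j-1}(\hat x_l)\ge\eta/2\ge2\kappa$. Then $y_{j-1}(x_l)\ge1-\kappa$, and so
$y_{j-1}(\hat x_{l+1})\ge\eta/2$. The claim follows by induction on $l$.

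Hence $q:=q_{i-1}(x_k)+q_i(x_k)\ge1-2\kappa$. Form $x\in X$ from $x_k$ by
raising $y_i$ to $y_{i-1}$, setting $\beta_i=q$, and setting all other
$\beta_l$ to zero. At $x_k$, \eqref{eq:partials} gives
\[
 \partial_{\beta_i}\Psi\ge\lambda(\tfrac12-4\kappa),\qquad
 \partial_{y_i}\Psi\ge-(\eta+\kappa)\lambda^2,\qquad
 |\partial_{\beta_l}\Psi|\le\lambda\quad\text{for all }l .
\]
Therefore
\[
 \gap(x_k)\ge\ip{\nabla\Psi(x_k)}{x-x_k}
 \ge\lambda(\tfrac12-4\kappa)(1-2\kappa)-(\eta+\kappa)\lambda^2-\kappa\lambda^2
 \ge\frac\lambda4 .
\]
This proves the theorem. \qed

\section{Proof of Proposition~\ref{prop:stoch}}\label{app:stoch}

Let $\ell_j$ be the exact tangent at $x_j$. By Lemma~\ref{lem:da}, $x_k$
minimizes $\bar\ell_k+E_k+R/\tau_k$ over $X$, where
\[
 E_k(x):=\frac1k\sum_{j<k}\ip{\xi_j}{x-x_j}.
\]
Put $Z_k:=\sup_X|E_k|$. Writing $x-x_j=(x-x_0)+(x_0-x_j)$ and using
orthogonality of martingale increments gives
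$\mathbb EZ_k\le2\sigma D/\sqrt k$. Thus $\mathbb EZ_k\le\zeta$ for $k\ge K_0$.

The noisy linearization at $x_j$ still takes the value $f(x_j)$ at $x_j$. So
the argument of \eqref{eq:leader} gives
$\bar\ell_k(x_k)+E_k(x_k)\le\bar f_k$. Together with the minimality of $x_k$,
this yields
\[
 0\le\bar\ell_k(x_k)-f(x_k)\le d_k+Z_k,\qquad
 \bar\ell_k(x_k)-\inf_X\bar\ell_k\le\omega(\tau_k)+2Z_k .
\]
By Lemma~\ref{lem:gap},
\[
 \gap(x_k)\le D\sqrt{2L(d_k+Z_k)}+\omega(\tau_k)+2Z_k .
\]
The numbers $d_k$ may now be negative, but \eqref{eq:decrease} still gives
$\sum_{k=K_0}^Kw_kd_k\le\Delta$. Average the last display with the weights
$w_k/W$, take expectations, and apply Jensen's inequality. \qed

\end{document}
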